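\documentclass[12pt]{article}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{{\bf A short proof that the approximation method localizes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pich showed that every sufficiently strong constant-depth lower bound proved by Razborov's approximation method remains valid for circuits with arbitrary oracle gates of small fan-in. We give a short, self-contained proof of this theorem, with explicit constants. A one-line recurrence and the inequality $\lambda e^{-\lambda}\le 1/e$ replace the classification of gates, the case analysis of inputs, the Chernoff bound and Ajtai's circuits for approximate majority.
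\end{abstract}

\section{Introduction}

\noindent {\bf Approximation method.} The classical lower bounds of Razborov \cite{Rmon,Rac} and Smolensky \cite{S} evaluate a circuit in a model $\M$ whose connectives are slightly wrong. Each gate contributes one error set, and these sets cover all inputs on which the output is wrong. Hence the number $\rho_d(f,\M)$ of error sets needed to cover the difference between $f$ and an approximator of depth $d$ is a lower bound on the size of depth $d$ circuits for $f$.
\bigskip

\noindent {\bf Locality barrier.} Hardness magnification \cite{OS} derives major separations from seemingly modest lower bounds. Chen et al.\ \cite{CHOPRS} identified an obstacle. Magnification theorems typically build small circuits with oracle gates of small fan-in, while many known lower bounds {\em localize}, meaning that they survive the addition of such gates. Pich \cite{P} proved that, in constant depth, this is a feature of the approximation method itself, whichever model is used.

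\subsection{Our contribution}

\subsubsection{Localizability}

We give a simpler proof of the main theorem of \cite{P}.

\begin{theorem}[Pich {\cite[Theorems 1 and 5]{P}}]\label{t:pich}
There is a fixed polynomial $P$ with the following property. Let $f$ be a Boolean function of $n$ variables, $d\ge1$, and $\M$ a legitimate model of unbounded fan-in circuits with $\overline{\neg}=\neg$. If $\rho_{d(2d+6)}(f,\M)\ge s$, then every depth $d$ circuit for $f$ with $k$ arbitrary oracle gates of arity $m$ has more than $s-P(kdn(2^{m/d}+1))$ gates.
\end{theorem}

We obtain $P(X)=56X^2+1$ and do not need the assumption $\overline\neg=\neg$, cf.\ Theorem~\ref{t:main}. The variant for Razborov's asymmetric distance, asserted in footnotes of \cite{P}, follows by the same argument, cf.\ Theorem~\ref{t:asym}.

\subsubsection{Proof methods}

The task is to imitate one oracle $h$ inside $\M$ at the cost of few error sets. As in \cite{Ram,P}, we write $h=g\oplus(g\oplus h)$ for a random function $g$, compute both terms by decision trees, and cover inputs by randomly sampled error sets.

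Pich defines a distribution on error sets by six cases, and relates it to the random approximator by counting positions and types of gates \cite[Claim 3.1, Lemmas 1 and 2]{P}. He then divides the inputs into two classes, according to whether the approximator errs with probability below $1/6$. One class is covered by sampling. The other requires a Chernoff bound and Ajtai's depth 3 circuits for approximate majority \cite{A}.

We make two changes. First, we treat all gates at a node of the decision tree as one unit. The error probability on an input $x$ then obeys $p_j\le p_{j-1}+q_j$, where $q_j$ is the probability that a random node of height $j$ is faulty on $x$. No classification of gates is needed.

Second, we bound directly the probability that $x$ is {\em both} computed wrongly and left uncovered. This lets us combine the random approximators by a plain disjunction of $N=n+1$ conjunctions of length $N$. Such a formula cannot tolerate a constant error rate, and it does not have to. For a number $\lambda\ge0$ depending on $x$, the formula fails with probability at most $\lambda^N$, while the sample misses $x$ with probability at most $e^{-\lambda N}$. The product is below $2^{-n}$ for every $\lambda$, so all inputs are handled at once.

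\subsection{Related work}

The random mask, the decision trees and the sampling of error sets are due to Razborov \cite{Ram}; the mask is also familiar from the self-correction of linear functions \cite{BLR}. Reading the variables in blocks, and running the construction at each oracle of a circuit, are due to Pich \cite{P}. Error reduction by conjunctions and disjunctions of independent copies is classical \cite{A,AB}. In particular, Goldreich's exposition \cite{G} reduces approximate majority to the easy case of $n^2$ votes with fewer than $n$ mistakes. Our observation is that the sampled cover makes such a reduction unnecessary. We pay $O(dn^22^{m/d})$ error sets per oracle, where the argument of \cite{P} pays $O(dn2^{m/d})$ plus the size of Ajtai's circuit.

\subsection{Open problems}

\noindent {\bf Dependence on the arity.} Pich asked whether $2^{m/d}$ can be improved to $2^{m^{O(1/d)}}$. In our proof this term is the fan-in of a node of the decision tree, and we do not address the question.

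\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and denote by $\F_n$ the set of functions $\{0,1\}^n\to\{0,1\}$, so that $\F_0=\{0,1\}$. Circuits are built from variables and constants, which have depth 0, using the connectives $\neg$ and $\wedge_\ell,\vee_\ell$ for $\ell\ge2$. An {\em oracle circuit} may also have gates computing arbitrary, possibly different, functions of their ordered inputs. All gates count towards size and depth. Throughout, $n,m,d\ge1$.

\subsection{Approximation models}

\begin{definition}[Legitimate model, error sets]
A legitimate model of order $n$ is a set $\M\subseteq\F_n$ containing $0,1,x_1,\dots,x_n$, with a commutative operation $\overline\circ:\M^\ell\to\M$ for each connective $\circ$ of arity $\ell$. For $a\in\M^\ell$, the error set $\delta_\circ(a)$ consists of those $x\in\{0,1\}^n$ on which $\circ(a)$ and $\overline\circ(a)$ differ.
\end{definition}

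For a circuit $K$ and a tuple $a$ of functions from $\M$, let $K(a)$ be the result of evaluating $K$ on $a$ exactly, and $\overline K(a)$ the result of using $\overline\circ$ in place of every $\circ$.

\begin{definition}[Distance]
Let $\M_t$ consist of the functions $\overline K(x_1,\dots,x_n)$ for circuits $K$ of depth at most $t$, and let $\Delta_t$ consist of the error sets with all arguments in $\M_{t-1}$. Then $\rho_t(f,\M)$ is the least number of sets from $\Delta_t$ outside whose union $f$ agrees with some member of $\M_t$, or $\infty$ if there is no such number.
\end{definition}

This is \cite[Definition 6]{P}. We need only the basic principle of the method.

\begin{proposition}\label{p:basic}
Let $K$ be a circuit of depth $d$ with $S$ gates and $a$ a tuple from $\M_t$. Then $\overline K(a)\in\M_{t+d}$, and $\overline K(a)$ agrees with $K(a)$ outside $S$ sets from $\Delta_{t+d}$.
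\end{proposition}

\proof Take the error set of each gate, at the arguments it receives in the evaluation of $\overline K(a)$. On an input outside these sets every gate acts exactly. The depth bounds follow by composing circuits. \qed

\section{Limitations}

\subsection{Constant-depth circuits}

\begin{theorem}[Localizability]\label{t:main}
Let $\M$ be a legitimate model of order $n$. Suppose that $f\in\F_n$ has an oracle circuit of depth $d$ and size $S$ with $k$ oracles of arity at most $m$. Then, for every integer $r\ge1$,
$$\rho_{d(2r+6)}(f,\M)\le S+7kr(n+1)^2\,2^{\lceil m/r\rceil}.$$
\end{theorem}

For $r=d$ the last term is at most $56kdn^22^{m/d}$, which gives Theorem~\ref{t:pich}.

\proof It suffices to imitate a single oracle.

\begin{lemma}\label{l:one}
For all $h\in\F_m$ and $a=(a_1,\dots,a_m)$ from $\M_t$, some $b\in\M_{t+2r+6}$ agrees with $h(a)$ outside at most $7r(n+1)^22^{\lceil m/r\rceil}$ sets from $\Delta_{t+2r+6}$.
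\end{lemma}

Indeed, evaluate the oracle circuit in $\M$ from the bottom up, using $\overline\circ$ at an ordinary gate and the function $b$ of Lemma~\ref{l:one} at an oracle. A gate of depth $i$ receives a value in $\M_{i(2r+6)}$. Collect the error set of each ordinary gate and the sets that the lemma provides for each oracle; all belong to $\Delta_{d(2r+6)}$. Outside these sets every gate acts exactly, so the output agrees with $f$.
\bigskip

We now prove Lemma~\ref{l:one}. Put $N:=n+1$ and $u:=\lceil m/r\rceil$. By giving $h$ dummy arguments, set to the constant 0, we may assume $m=ru$. Split $a$ into consecutive blocks $A_1,\dots,A_r$ of $u$ functions each.
\medskip

\noindent {\bf Decision trees.} For $0\le j\le r$ and $g\in\F_{ju}$ we define an approximator $\wt g$ of $g(A_1,\dots,A_j)$. If $j=0$, then $\wt g$ is the constant $g$. Otherwise let $g_z\in\F_{(j-1)u}$ be $g$ with its last $u$ arguments fixed to $z$, and obtain $\wt g$ by evaluating in $\M$ the circuit
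\begin{equation}\label{e:node}
\bigvee_{z\in\{0,1\}^u}\big(\wt{g_z}\wedge[A_j=z]\big).
\end{equation}
Here $[A_j=z]$ stands for the $u$ literals $a_i$ or $\neg a_i$ expressing $A_j=z$, fed directly into the conjunction. The circuit has $u+2^u+1\le2^{u+1}$ gates; let $E_g$ be the union of their error sets. The literals evaluate to members of $\M_{t+1}$ and each step adds two layers, so $\wt g\in\M_{t+2j+1}$ and the error sets lie in $\Delta_{t+2j+1}$.

For an input $x$ and a uniformly random $\bm g\in\F_{ju}$, put
$$p_j(x):=\Pr\big[\wt{\bm g}(x)\ne\bm g(A_1(x),\dots,A_j(x))\big],\qquad q_j(x):=\Pr[x\in E_{\bm g}].$$
If $x\notin E_{\bm g}$, then (\ref{e:node}) is evaluated exactly on $x$, so $\wt{\bm g}(x)=\wt{\bm g_z}(x)$ for $z=A_j(x)$. This $z$ does not depend on $\bm g$, so $\bm g_z$ is uniform in $\F_{(j-1)u}$. Therefore $p_j(x)\le p_{j-1}(x)+q_j(x)$. Since $p_0(x)=0$,
\begin{equation}\label{e:rec}
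p_r(x)\le q(x):=q_1(x)+\dots+q_r(x).
\end{equation}

\noindent {\bf The random choice.} Draw $\bm g_{\alpha\beta}\in\F_m$ for $\alpha,\beta\in[N]$ and define, with exact connectives,
\begin{equation}\label{e:grid}
\bm B:=\bigvee_{\alpha\in[N]}\ \bigwedge_{\beta\in[N]}\Big(\wt{\bm g_{\alpha\beta}}\ \oplus\ \wt{\bm g_{\alpha\beta}\oplus h}\Big).
\end{equation}
For each $j\in[r]$ draw $2N^2$ further functions $\bm g\in\F_{ju}$, and let $\bm E$ be the union of these $2rN^2$ sets $E_{\bm g}$. All draws are uniform and independent.

Fix $x$, and put $v:=h(a(x))$ and $\lambda:=2Nq(x)$. The values at $x$ of the brackets in (\ref{e:grid}) form an $N\times N$ matrix with independent entries. Both $\bm g_{\alpha\beta}$ and $\bm g_{\alpha\beta}\oplus h$ are uniform, so by (\ref{e:rec}) an entry differs from $v$ with probability at most $2q(x)$. A given row or column thus contains a wrong entry with probability at most $\lambda$. If $\bm B(x)\ne v$, then every row (when $v=1$) or every column (when $v=0$) contains a wrong entry. Hence $\Pr[\bm B(x)\ne v]\le\lambda^N$. On the other hand, $\Pr[x\notin\bm E]=\prod_j(1-q_j(x))^{2N^2}\le e^{-\lambda N}$. By independence,
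\begin{equation}\label{e:key}
\Pr\big[\bm B(x)\ne v\text{ and }x\notin\bm E\big]\le(\lambda e^{-\lambda})^N\le e^{-N}<2^{-n}.
\end{equation}
A union bound over $x$ yields an outcome $B,E$ such that $B$ agrees with $h(a)$ outside $E$.

Finally, write each bracket $y\oplus y'$ as $(y\wedge\neg y')\vee(\neg y\wedge y')$. Then (\ref{e:grid}) is a circuit of depth 5 with $5N^2+N+1\le6N^2$ gates, applied to members of $\M_{t+2r+1}$. By Proposition~\ref{p:basic}, some $b\in\M_{t+2r+6}$ agrees with $B$ outside at most $6N^2$ sets from $\Delta_{t+2r+6}$. Together with those forming $E$, we have used at most $6N^2+2rN^22^{u+1}\le7rN^22^u$ error sets. \qed

\subsection{The asymmetric distance}

The proof of Theorem~\ref{t:pich} is complete. This subsection extends it to Razborov's original distance \cite{Ram}, which records the direction of each error.

For $v\in\{0,1\}$, let $\delta^v_\circ(a)$ be the part of $\delta_\circ(a)$ on which $\circ(a)$ equals $v$. Say that a collection of pairs $(\circ,a)$ {\em links} $\varphi$ to $\psi$ if every $x$ with $\varphi(x)=v\ne\psi(x)$ lies in $\delta^v_\circ(a)$ for one of the pairs. The asymmetric distance $\rho^\pm_t(f,\M)$ is the least number of pairs, with arguments in $\M_{t-1}$, that link $f$ to a member of $\M_t$.

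\begin{theorem}[Asymmetric localizability]\label{t:asym}
In the setting of Theorem~\ref{t:main}, assume $\overline\neg=\neg$. Then
$$\rho^\pm_{d(2r+6)}(f,\M)\le2S+O(krn^22^{2m/r}).$$
If the oracles are monotone and only variables are negated, the bound is $S+O(krn^22^{m/r})$. The implied constants are absolute.
\end{theorem}

\proof For a fixed collection, linking is transitive. It also respects monotone functions $H$: if each $\varphi_i$ is linked to $\psi_i$, then $H(\varphi_1,\dots,\varphi_\ell)$ is linked to $H(\psi_1,\dots,\psi_\ell)$. By induction, the gates of a circuit $K$ that negates only its inputs link $K(a)$ to $\overline K(a)$.

Repeat the construction of Lemma~\ref{l:one}, drawing $4N^2$ functions for each $j$ instead of $2N^2$, and replacing the bracket of (\ref{e:grid}) for $g=\bm g_{\alpha\beta}$ by Razborov's monotone expression
$$\big(\wt g\wedge\wt{g\oplus h\oplus1}\big)\vee\big(\wt{g\oplus1}\wedge\wt{g\oplus h}\big).$$
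Fix $x$ and $v=h(a(x))$. Read $E_g$ as the union of the corresponding sets $\delta^v$, and let $p_j(x)$ be the probability that $\bm g(A_1(x),\dots,A_j(x))=v\ne\wt{\bm g}(x)$. The circuit (\ref{e:node}) negates only its inputs, so $x\notin E_g$ and $\wt{g_z}(x)=v$, for $z=A_j(x)$, imply $\wt g(x)=v$. Thus (\ref{e:rec}) still holds. By monotonicity, an entry of the matrix differs from $v$ only if one of its four approximators should be $v$ and is not, which has probability at most $4q(x)$. So (\ref{e:key}) holds with $\lambda=4Nq(x)$, and for some outcome the sampled pairs link $h(a)$ to $B$. The top circuit is now monotone and has depth 4. Adding its gates, we link $h(a)$ to some $b\in\M_{t+2r+5}$ by $O(rn^22^{m/r})$ pairs with arguments in $\M_{t+2r+4}$.

Suppose that the oracle circuit consists of monotone gates over literals. The literals lie in $\M_1$. Evaluate the other gates from the bottom up as in Theorem~\ref{t:main}. By the two rules above, the collected pairs link the true function of each gate to its value in $\M$. Since $1+d(2r+5)\le d(2r+6)$, this proves the second bound.

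For the first, use the standard double-rail simulation, which computes every gate together with its negation. A negation swaps the two rails, and $\wedge,\vee$ are handled by De Morgan's laws. An oracle $h$ becomes two monotone oracles of arity at most $2m$, namely DNFs of $h$ and $\neg h$ viewed as functions of the literals. This gives at most $2S$ monotone gates, including $2k$ oracles, in at most $d$ layers over the literals, and the preceding paragraph applies. \qed

\begin{thebibliography}{99}\small

\bibitem{A} M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. {\em Annals of Pure and Applied Logic}, 24:1--48, 1983.

\bibitem{AB} M.~Ajtai and M.~Ben-Or. A theorem on probabilistic constant depth computations. {\em STOC}, 471--474, 1984.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. {\em Journal of Computer and System Sciences}, 47:549--595, 1993.

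\bibitem{CHOPRS} L.~Chen, S.~Hirahara, I.~C.~Oliveira, J.~Pich, N.~Rajgopal and R.~Santhanam. Beyond natural proofs: hardness magnification and locality. {\em ITCS}, 2020. arXiv:1911.08297.

\bibitem{G} O.~Goldreich. Computing approximate majority in $\mathsf{AC}^0$. Note, March 2023. \url{https://www.wisdom.weizmann.ac.il/~oded/PDF/approx-maj.pdf}.

\bibitem{OS} I.~C.~Oliveira and R.~Santhanam. Hardness magnification for natural problems. {\em FOCS}, 2018.

\bibitem{P} J.~Pich. Localizability of the approximation method. {\em Computational Complexity}, 33(2), 2024. Numbering and comparisons refer to arXiv:2212.09285 (December 2022).

\bibitem{Rmon} A.~A.~Razborov. Lower bounds on the monotone complexity of some Boolean functions. {\em Doklady Akademii Nauk SSSR}, 281:798--801, 1985.

\bibitem{Rac} A.~A.~Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. {\em Mathematical Notes}, 41:333--338, 1987.

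\bibitem{Ram} A.~A.~Razborov. On the method of approximations. {\em STOC}, 167--176, 1989.

\bibitem{S} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. {\em STOC}, 77--82, 1987.

\end{thebibliography}

\end{document}
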